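\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\rk}[2]{\vert#1\rangle\langle#2\vert}
\allowdisplaybreaks[4]

\begin{document}
\title[On the commutants of families of generators]{On the commutants of families of generators of $q$-deformed Araki-Woods von Neumann algebras}
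\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subalgebra of a $q$-deformed Araki-Woods factor generated by a closed real subspace $K$ of dimension at least two is split if $\Delta^{1/4}\Delta_K^{-1/4}$ has Hilbert-Schmidt norm at most one on the one-particle space, and has trivial relative commutant otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-deformed Araki-Woods von Neumann algebras $M_q=\Gamma_q(\CH_\R,U_t)''$ of Hiai \cite{Hiai} generalize both the $q$-Gaussian algebras \cite{BKS} and the free Araki-Woods factors \cite{Sh}. They are now known to be factors whenever $\dim\CH_\R\geq2$ \cite{KSW}, and a recent preprint of Isono shows that they are strongly solid \cite{Is}. Rigidity results of this kind concern subalgebras with expectation. However, the subalgebra $M_K$ generated by the field operators of a closed real subspace $K\subseteq\CH_\R$ usually admits no expectation preserving the vacuum state, and its position in $M_q$ is much less understood.

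Bikram and Mukherjee settled the case $K=\R\xi$. If $\xi$ is fixed by $(U_t)$, then $M_K$ is a MASA \cite{BM17}. If it is not, then by the main theorem of \cite{BM22} the inclusion $M_K\subseteq M_q$ is quasi-split. In view of \cite{KSW}, it is then split and has a type $\rm{III}$ relative commutant.

For larger subspaces, the closest work is that of Correa da Silva and Lechner \cite{CL}, who study inclusions of standard subspaces in the wider setting of twisted Araki-Woods algebras, building on \cite{BDL,DLR}. Let $\Delta$ and $\Delta_K$ be the one-particle modular operators of $\CH_\R$ and $K$, and put $T=\Delta^{1/4}\Delta_K^{-1/4}$. They prove that the inclusion is quasi-split if the \emph{trace} norm of $T$ is less than $1$, and that half-sided modular inclusions give trivial relative commutants. We also recall, without a precise reference, an announcement by these authors that the latter conclusion holds whenever $\Delta^{1/4}$ is not compact on $K$. These criteria leave a wide gap, which is already visible for two generators.

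In this paper, we determine $M_K'\cap M_q$ for every $K$, every $(U_t)$ and every $-1<q<1$. The answer depends on the number $\mu(K)=\Tr(T^*T)\in(0,\infty]$. Leaving aside the line spanned by a fixed vector, we prove in Thm.~\ref{main} that
\begin{align*}
\mu(K)\leq1\quad&\Longrightarrow\quad M_K\subseteq M_q\text{ is split and }M_K'\cap M_q\cong M_K^{op}\overline\otimes M_q,\\
\mu(K)>1\quad&\Longrightarrow\quad M_K'\cap M_q=\C1.
\end{align*}
Thus there is a sharp threshold, which does not depend on $q$, and there is no intermediate behaviour. For example, take one generator from each of two $2\times2$ blocks of $(U_t)$ with the same parameter $\lambda>1$. They generate a $\rm{II}_1$ factor, which is split in $M_q$ if $\lambda\geq7+4\sqrt3$ and irreducible otherwise.

The case $\mu(K)<1$ is a short summation argument in the spirit of \cite{BM22,CL}. The substance of the paper lies in the cases $\mu(K)=1$ and $\mu(K)>1$. For the first, we imitate in Fock space the classical decomposition of a random walk at its minimum \cite[Ch.~XII]{Fe}. For the second, we produce a rank one limit of sums of products of left and right Wick words; limits of such products were used to study factoriality in \cite{BMRW}. The form of the threshold was suggested by the phase transitions for nonsingular actions of groups acting on trees \cite{AIM,Be}.

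In \S\ref{facts}, we recall the construction and prove some estimates on the $q$-Fock space that are uniform in the lengths of the words. The case $\mu(K)\leq1$ occupies \S\ref{splitsection}. In \S\ref{commutants}, we treat the case $\mu(K)>1$ and deduce the main theorem.

\section{Construction and Basic Facts}\label{facts}

Throughout, $-1<q<1$ and $0^0=1$. Hilbert spaces are separable, and inner products are linear on the right. We write $\rk{\alpha}{\beta}$ for the operator $\eta\mapsto\langle\beta,\eta\rangle\alpha$, and $\norm{\cdot}_1$, $\norm{\cdot}_2$ for the trace and Hilbert-Schmidt norms. The value of a constant $C$ may change from line to line.

Let $\CV$ be a complex Hilbert space. On the Hilbert tensor power $\CV^{\otimes n}$, put $P_n=\sum_{\pi\in S_n}q^{i(\pi)}\pi$, where $i(\pi)$ counts inversions. This operator is positive and invertible, and $\norm{P_n^{\pm1}}\leq c_q^n$ for a constant $c_q$ depending only on $q$ \cite{BS,Bo}. Let $\CV^n$ denote $\CV^{\otimes n}$ with the equivalent inner product $\langle\cdot,P_n\cdot\rangle$. The $q$-Fock space is $\CF_q(\CV)=\bigoplus_{n\geq0}\CV^n$, where $\CV^0=\C\Omega$. A tensor power $X^{\otimes n}$ of a bounded operator intertwines the operators $P_n^{1/2}$. Hence its adjoint and its Schatten norms are the same for the two inner products.

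Let $m_{k,l}:\CV^k\otimes\CV^l\to\CV^{k+l}$ be the identity map. We omit the indices when they are clear. As a linear map on $\CV^{\otimes(k+l)}$, its adjoint $m_{k,l}^*$ is
\begin{align}\label{shuffle}
R_{k,l}(\xi_1\otimes\cdots\otimes\xi_{k+l})=\sum_{\abs{I}=k}q^{i(I)}\xi_I\otimes\xi_{I^c}.
\end{align}
Here $I\subseteq\{1,\dots,k+l\}$, $\xi_I$ is the corresponding subword, and $i(I)=\#\{(a,b)\in I\times I^c:a>b\}$. Equivalently, $P_{k+l}=(P_k\otimes P_l)R_{k,l}$. Moreover, $\sum_I\abs{q}^{i(I)}\leq C_q:=\prod_{j\geq1}(1-\abs{q}^j)^{-1}$ (see \cite{BKS,Nou}). For $\alpha\in\CV^k$, let $c(\alpha)$ be the bounded operator $\eta\mapsto\alpha\otimes\eta$ on $\CF_q(\CV)$.

Let $U_t=A^{it}$ be a strongly continuous orthogonal representation of $\R$ on a real Hilbert space $\CH_\R$. We always assume that $\dim\CH_\R\geq2$. Let $\CH$ be the completion of $\CH_\C=\CH_\R+i\CH_\R$ for the inner product $\langle\xi,\eta\rangle_U=\langle\xi,\frac{2A}{1+A}\eta\rangle_{\CH_\C}$. Hiai's algebra is
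\begin{align*}
M=M_q=\{c(\xi)+c(\xi)^*:\xi\in\CH_\R\}''\subseteq\mathbf{B}(\CF_q(\CH)).
\end{align*}
The space $\CH_\R$ is a standard subspace of $\CH$. Its Tomita operator $S=J\Delta^{1/2}$ is the conjugation of $\CH_\C$, and $\Delta=A^{-1}$. The vector $\Omega$ is cyclic and separating for $M$. The modular objects of $(M,\Omega)$ are again denoted by $S,J,\Delta$. They act letter by letter, and $S$ and $J$ also reverse the order of the letters \cite{Hiai}.

For $\gamma$ in the $n$-th algebraic tensor power of $\CH_\C$, the Wick word $W(\gamma)\in M$ is determined by $W(\gamma)\Omega=\gamma$. Wick words span the $*$-algebra of polynomials in the generators. Writing $R_{k,l}\gamma=\sum\gamma_{(1)}\otimes\gamma_{(2)}$, the Wick formula \cite{BKS,Hiai} reads
\begin{align}\label{wick}
W(\gamma)=\sum_{k+l=n}\sum c(\gamma_{(1)})c(S\gamma_{(2)})^*.
\end{align}
We use two results on the structure of $M$.

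\begin{Theorem}\label{known}
\noindent
\begin{enumerate}
\item \cite{KSW} $M$ is a non-injective factor. It is of type $\rm{III}$ unless $(U_t)$ is trivial.
\item \cite[Thm.~5.4]{BM17} If a unit vector $\xi\in\CH_\R$ is fixed by $(U_t)$, then $W(\xi)$ generates a MASA of $M$.
\end{enumerate}
\end{Theorem}

Now let $K\neq0$ be a closed real subspace of $\CH_\R$, and put
\begin{align*}
N=M_K=\{W(\xi):\xi\in K\}'',\qquad\CK=\overline{K+iK}\subseteq\CH.
\end{align*}
Then $K$ is a standard subspace of $\CK$, with Tomita operator $S_K=J_K\Delta_K^{1/2}$. The algebra $N$ acts faithfully on $\overline{N\Omega}=\CF_q(\CK)$, where it is Hiai's algebra for the representation $(K,\Delta_K^{-it})$ (see \cite{Sh,CL}). So the preceding discussion applies to $N$, and we also write $S_K,J_K,\Delta_K$ for its modular objects.

For $\xi\in K+iK$, we have $\norm{\Delta^{1/2}\xi}=\norm{S\xi}=\norm{\Delta_K^{1/2}\xi}$. The Heinz inequality gives $\norm{\Delta^{1/4}\xi}\leq\norm{\Delta_K^{1/4}\xi}$, which justifies the following definition (c.f. \cite{BDL}).

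\begin{Definition}
Let $T:\CK\to\CH$ be the contraction with $T\Delta_K^{1/4}\xi=\Delta^{1/4}\xi$ for $\xi\in K+iK$. Put $\mu(K)=\norm{T}_2^2\in(0,\infty]$.
\end{Definition}

Since $J\Delta^{1/4}\xi=\Delta^{1/4}S\xi$, we have $TJ_K=JT$. When $T$ is applied to tensors of length $n$, it stands for $T^{\otimes n}$.

\begin{Lemma}\label{finite}
If $\mu(K)>1$, then $\mu(K_0)>1$ for some finite dimensional $K_0\subseteq K$.
\end{Lemma}

\begin{proof}
Let $G$ be the compression of $\frac{2A}{1+A}$ to the closed subspace $K+iK$ of $\CH_\C$. Then $G=\frac{2A_K}{1+A_K}$, where $A_K$ is the analytic generator of $(K,\Delta_K^{-it})$. Hence
\begin{align}\label{form}
\langle\Delta_K^{1/4}\xi,\Delta_K^{1/4}\eta\rangle_U=\langle\xi,(G(2-G))^{1/2}\eta\rangle_{\CH_\C},\qquad\xi,\eta\in K+iK.
\end{align}
Choose $\xi_1,\dots,\xi_s\in K+iK$ such that the $\Delta_K^{1/4}\xi_i$ are orthonormal and $\sum_i\norm{\Delta^{1/4}\xi_i}^2>1$. Let $(K_j)$ be increasing finite dimensional subspaces with dense union in $K$, such that all $\xi_i$ lie in $K_1+iK_1$. The compressions of $G$ to $K_j+iK_j$ converge strongly to $G$. By Eq.~\eqref{form} for $K_j$, the Gram matrix $g_j$ of $(\Delta_{K_j}^{1/4}\xi_i)_i$ tends to the identity. Since $\sum_i\norm{\Delta^{1/4}\xi_i}^2\leq\norm{g_j}\mu(K_j)$, the result follows.
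\end{proof}

The remaining lemmas of this section concern the Fock space alone. Let $\sigma_j$ be the reversal of words of length $j$, which is unitary on $\CV^j$. Then
\begin{align}\label{antipode}
\sum_{j=0}^n(-1)^jq^{j(j-1)/2}(1\otimes\sigma_j)R_{n-j,j}=0,\qquad n\geq1.
\end{align}
Indeed, the term indexed by $I$ lists $I$ increasingly and then $I^c$ decreasingly, and its power of $q$ is the number of inversions of that list. Moving $n$ between $I$ and $I^c$ keeps the list and changes the sign. This is the familiar antipode relation of the braided tensor algebra; similar alternating sums occur in \cite{BS,MS}.

In the next lemma, the bound on $m_{k,l}$ is well known, and the bound on $m_{k,l}^{-1}$ for $k=1$ is due to Bo\.zejko \cite{Bo}. We need uniformity in both indices.

\begin{Lemma}\label{cut}
There is a constant $C$, depending only on $q$, such that the following hold for all $k,l\geq0$.
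\begin{enumerate}
\item $\norm{m_{k,l}}\leq C$ and $\norm{m_{k,l}^{-1}}\leq C$.
\item As operators on $\CV^{k+l}$, for $0\leq a\leq k$ and $0\leq b\leq l$,
\begin{align*}
\norm{R_{k,l}-1\otimes R_{a,l}}\leq C\abs{q}^a,\qquad\norm{R_{k,l}-R_{k,b}\otimes1}\leq C\abs{q}^b.
\end{align*}
\end{enumerate}
\end{Lemma}

\begin{proof}
$(1)$. On $\CV^k\otimes\CV^l$ we have $R_{k,l}=m^*m$, and the spectrum is unchanged by an equivalent renorming. So it suffices to bound $R_{k,l}^{\pm1}$ for the undeformed norm. For that norm, $\norm{R_{k,l}}\leq C_q$.

Put $\chi_j=(-1)^{j-1}q^{j(j-1)/2}\sigma_jP_j^{-1}$. Multiplying Eq.~\eqref{antipode} on the right by $P_n^{-1}$ gives $P_n^{-1}=\sum_{j=1}^nP_{n-j}^{-1}\otimes\chi_j$. Thus $P_n^{-1}$ is the sum of $\chi_{j_1}\otimes\cdots\otimes\chi_{j_s}$ over all partitions of $\{1,\dots,n\}$ into consecutive intervals of lengths $j_1,\dots,j_s$. Sort these partitions according to the interval, if any, which contains both $k$ and $k+1$. We get
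\begin{align*}
P_{k+l}^{-1}=P_k^{-1}\otimes P_l^{-1}+\sum_{i=1}^k\sum_{j=1}^lP_{k-i}^{-1}\otimes\chi_{i+j}\otimes P_{l-j}^{-1}.
\end{align*}
Since $R_{k,l}^{-1}=P_{k+l}^{-1}(P_k\otimes P_l)$, it follows that
\begin{align*}
R_{k,l}^{-1}=1+\sum_{i=1}^k\sum_{j=1}^l\big(1\otimes\chi_{i+j}(P_i\otimes P_j)\otimes1\big)(R_{k-i,i}\otimes R_{j,l-j}).
\end{align*}
The norm of the right side is at most $1+C_q^2\sum_{s\geq2}s\abs{q}^{s(s-1)/2}c_q^{2s}<\infty$.

$(2)$. We may assume $k\geq1$. The terms of Eq.~\eqref{shuffle} in which $I$ contains the last index give
\begin{align*}
R_{k,b+1}-R_{k,b}\otimes1=q^{b+1}\sigma\,(R_{k-1,b+1}\otimes1),
\end{align*}
where $\sigma$ exchanges the last letter with the block of $b+1$ letters before it. By $(1)$, this has norm at most $C\abs{q}^{b+1}$, also after tensoring with an identity. A geometric sum proves the second inequality. The first follows by reversing words.
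\end{proof}

Thus, cutting words into a bounded number of blocks changes norms of vectors, and Schatten norms of operators, by a bounded factor. It does not change traces. We use these facts freely.

\begin{Lemma}\label{weights}
Let $G\in\mathbf{B}(\CV)$ be invertible and let $\ell\geq0$. The operators
\begin{align*}
(1\otimes G^{\otimes l})\,m_{j,l}^*m_{j',l'}\,(1\otimes G^{\otimes l'})^{-1},\qquad j+l=j'+l',\quad\abs{j-j'}\leq\ell,
\end{align*}
are uniformly bounded.
\end{Lemma}

\begin{proof}
Sort the sets $I$ in Eq.~\eqref{shuffle} by $a=\#(\{1,\dots,j'\}\setminus I)$, and put $a'=a+j-j'$. Then
\begin{align*}
m_{j,l}^*m_{j',l'}=\sum_aq^{aa'}(m_{j'-a,a'}\otimes m_{a,l'-a'})(1\otimes\Sigma\otimes1)(m_{j'-a,a}^*\otimes m_{a',l'-a'}^*),
\end{align*}
where $\Sigma:\CV^a\otimes\CV^{a'}\to\CV^{a'}\otimes\CV^a$ is the flip. The weights replace $\Sigma$ by $\Sigma(G^{\otimes a}\otimes(G^{-1})^{\otimes a'})$. Finally, the sum of $\abs{q}^{aa'}\norm{G}^a\norm{G^{-1}}^{a'}$ over $a,a'\geq0$ with $\abs{a-a'}\leq\ell$ is finite.
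\end{proof}

The last lemma is related to the Khintchine inequalities of Nou \cite{Nou}.

\begin{Lemma}\label{hankel}
There is a completely bounded map $\mathfrak{h}$ on $\mathbf{B}(\CF_q(\CV))$ such that $\mathfrak{h}(c(\alpha)c(\beta)^*)=\rk{\alpha}{\beta}$ for all homogeneous tensors $\alpha,\beta$.
\end{Lemma}

\begin{proof}
Let $m_j=\bigoplus_km_{k,j}:\CF_q(\CV)\otimes\CV^j\to\CF_q(\CV)$, and put
\begin{align*}
\mathfrak{h}(x)=\sum_{j\geq0}(-1)^jq^{j(j-1)/2}m_j(x\otimes\sigma_j)m_j^*.
\end{align*}
The series converges in the completely bounded norm, and $\mathfrak{h}(1)=\rk{\Omega}{\Omega}$ by Eq.~\eqref{antipode}. As $m_j(c(\alpha)\otimes1)=c(\alpha)m_j$, we have $\mathfrak{h}(c(\alpha)c(\beta)^*)=c(\alpha)\mathfrak{h}(1)c(\beta)^*$.
\end{proof}

\section{Split Inclusions}\label{splitsection}

In this section, we assume that $\mu(K)\leq1$ and that $K$ is not the line spanned by a fixed vector. If $(U_t)$ were trivial, then $\mu(K)=\dim K$. Hence $(U_t)$ is not trivial, and $M$ is a type $\rm{III}$ factor. Constants may depend on $q$ and on $K\subseteq\CH$. We write $\overline M\cong M^{op}$ for the conjugate algebra.

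\begin{Definition}
The inclusion $N\subseteq M$ is \emph{split} if some type $\rm{I}$ factor lies between $N$ and $M$. It is \emph{quasi-split} if $\pi(x\otimes\overline y)=xJyJ$ extends to a normal representation of $N\overline\otimes\overline M$.
\end{Definition}

Let $\CE$ be the Hilbert space of Hilbert-Schmidt operators from $\CF_q(\CH)$ to $\CF_q(\CK)$, and let $\CE_n$ be the subspace of operators from $\CH^n$ to $\CK^n$. By Lemma~\ref{cut}, $\CE_{k+l}=\CE_k\otimes\CE_l$ with uniformly equivalent norms. Under this identification, $R_{k,l}X=m^*Xm$ for $X\in\CE_{k+l}$. Define
\begin{align*}
\omega(X)=\omega_n(X)=\Tr(XT)=\langle\Psi_n,X\rangle,\qquad X\in\CE_n,\quad\Psi_n=(T^*)^{\otimes n}.
\end{align*}
Then $\omega_{k+l}=\omega_k\otimes\omega_l$ and $\norm{\omega_n}=\mu(K)^{n/2}$.

Let $L$ be the self-adjoint operator on $\CE$ with $e^{itL}X=\Delta_K^{it}X\Delta^{it}$. We say that $X$ has \emph{height} in a Borel set if it lies in the corresponding spectral subspace of $L$. Heights add under tensor products and are preserved by $R_{k,l}$. The \emph{reflection} $\widetilde X=J_KXJ$ is anti-unitary. It reverses the order of tensor factors and the sign of the height. It also satisfies $\widetilde\Psi_n=\Psi_n$ and $(R_{k,l}X)^\sim=R_{l,k}\widetilde X$.

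Represent $N\overline\otimes\overline M$ on $\CE$ by $(x\otimes\overline y)X=xXy^*$. Let $\CP$ be the weakly dense $*$-subalgebra spanned by the $x\otimes\overline y$, where $x$ and $y$ are polynomials in the generators of $N$ and $M$ respectively. Put $\Omega_0=\rk{\Omega}{\Omega}$ and $X(z)=e^{L/4}z\Omega_0$ for $z\in\CP$. Thus
\begin{align*}
X(x\otimes\overline y)=\rk{\Delta_K^{1/4}x\Omega}{\Delta^{1/4}y\Omega},\qquad X(z^*)=X(z)^\sim.
\end{align*}
It follows that $\norm{e^{\pm L/4}X(z)}_2\leq\norm{z}$, and hence $\norm{X(z)}_2\leq\norm{z}$. Let $X_n(z)$ be the component of $X(z)$ in $\CE_n$. Since $\langle\Omega,xJyJ\Omega\rangle=\langle\Delta^{1/4}y\Omega,\Delta^{1/4}x\Omega\rangle$, we have
\begin{align}\label{state}
\langle\Omega,\pi(z)\Omega\rangle=\sum_n\omega(X_n(z)),\qquad z\in\CP.
\end{align}

\begin{Proposition}\label{criterion}
Suppose that there are nonnegative sequences $(a_n)\in\ell^2$ and $(\varepsilon_n)\in\ell^1$ such that, for all large $n$,
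\begin{align}\label{target}
\abs{\omega(X_n(z))}\leq a_n\norm{X_n(z)}_2+\varepsilon_n\norm{z},\qquad z\in\CP.
\end{align}
Then $N\subseteq M$ is split and $N'\cap M\cong N^{op}\overline\otimes M$.
\end{Proposition}

\begin{proof}
Write $\Psi_n=e^{-L/4}\Psi'+e^{L/4}\Psi''$ by separating negative and nonnegative heights. Then $\omega(X_n(z))=\langle\Psi',z\Omega_0\rangle+\langle\Psi'',(z^*\Omega_0)^\sim\rangle$. So each term of Eq.~\eqref{state} extends to a normal functional on $N\overline\otimes\overline M$. By the Cauchy-Schwarz inequality and Kaplansky's theorem, any finite sum of these functionals with indices $n\geq n_0$ has norm at most $(\sum_{n\geq n_0}a_n^2)^{1/2}+\sum_{n\geq n_0}\varepsilon_n$, for large $n_0$. Therefore Eq.~\eqref{state} extends to a normal state. As $\Omega$ is cyclic for $\pi(\CP)$, the GNS representation of this state is a normal extension of $\pi$.

The rest is the standard argument of \cite{DL}, as used in \cite{BM22}. Since $M$ is a factor, $\ker\pi$ is generated by $e\otimes1$ for a central projection $e\in N$, and $e=\pi(e\otimes1)=0$. Faithful normal representations of a type $\rm{III}$ algebra on separable spaces are unitarily equivalent. So there is a unitary $\CF_q(\CH)\to\CF_q(\CK)\otimes\CF_q(\CH)$ carrying $xy'$ to $x\otimes y'$ for $x\in N$, $y'\in M'$. It carries $N$ to $N\otimes1$, $M$ to $\mathbf{B}(\CF_q(\CK))\overline\otimes M$, and $N'\cap M$ to $J_KNJ_K\overline\otimes M$.
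\end{proof}

If $\mu(K)<1$, then Eq.~\eqref{target} holds with $a_n=\mu(K)^{n/2}$ and $\varepsilon_n=0$. In the next three lemmas, we assume that $\mu(K)=1$.

Let $\nu$ be the spectral measure of $L$ in the unit vector $\Psi_1$. Since $\langle\Psi_n,e^{itL}\Psi_n\rangle=\langle\Psi_1,e^{itL}\Psi_1\rangle^n$, the spectral measure in $\Psi_n$ is $\nu^{*n}$. One may thus think of $\Psi_n$ as a random walk. We will see that a bounded $z$ only detects paths which stay almost nonnegative and end near $0$. The probability of such paths is roughly $n^{-3/2}$, and this is the size that we shall obtain for $a_n^2$.

\begin{Lemma}\label{walk}
The measure $\nu$ is symmetric, and $\nu^{*n}([s-w,s+w])\leq Cwn^{-1/2}$ for all $s\in\R$ and $n,w\geq1$.
\end{Lemma}

\begin{proof}
Symmetry follows from $\widetilde\Psi_1=\Psi_1$. By the Kolmogorov-Rogozin inequality \cite[Ch.~III]{Pe}, the estimate holds for any probability measure which is not a point mass. So suppose that $\nu=\delta_0$, i.e., $T\Delta_K^{it}=\Delta^{-it}T$ for all $t$.

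Let $\xi$ be in the spectral subspace of $\Delta_K$ for $[a,b]\subseteq(0,\infty)$. Then $\Delta^{1/4}\xi=T\Delta_K^{1/4}\xi$, and hence $\xi$ itself, is in the spectral subspace of $\Delta$ for $[b^{-1},a^{-1}]$. Consequently,
\begin{align*}
a\norm{\xi}^2\leq\norm{\Delta_K^{1/2}\xi}^2=\norm{\Delta^{1/2}\xi}^2\leq a^{-1}\norm{\xi}^2.
\end{align*}
Thus $\Delta_K\leq1$, and $J_K\Delta_KJ_K=\Delta_K^{-1}$ forces $\Delta_K=1$. Taking $a=b=1$, we see that $K$ consists of fixed vectors. Then $\dim K=\mu(K)=1$, which was excluded.
\end{proof}

For $w\in\N$, define a seminorm on $\CE_r$ by
\begin{align*}
p_w(Y)=\sup\abs{\langle\zeta\otimes\Phi,R_{k,r-k}Y\rangle_{\CE_k\otimes\CE_{r-k}}}.
\end{align*}
The supremum is over $0\leq k\leq r-w$ and over $\zeta\in\CE_k$, $\Phi\in\CE_{r-k}$ of norm at most $1$, with $\zeta$ of height $\leq-w$. We put $p_w=0$ if $r<w$. For $Y\in\CE_{r+r'}$ and $g\in\CE_{r'}^*$, we have
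\begin{align}\label{slice}
p_w((\id\otimes g)Y)\leq C\norm{g}\big(p_w(Y)+\abs{q}^w\norm{Y}_2\big).
\end{align}
Indeed, Lemma~\ref{cut} lets us replace $R_{k,r-k}\otimes1$ by $R_{k,r+r'-k}$ with an error $C\abs{q}^w$. It also shows that $\langle\Phi,\cdot\rangle\otimes g$ has norm at most $C\norm{g}$ on $\CE_{r+r'-k}$.

Fix a smooth even function $f:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$.

\begin{Lemma}\label{barrier}
Let $z\in\CP$ with $\norm{z}\leq1$, and let $X=f(L/w)X_n(z)$. Then $\norm{X-X_n(z)}_2\leq2e^{-w/8}$, and $p_w(X),p_w(\widetilde X)\leq Ce^{-w/4}$.
\end{Lemma}

\begin{proof}
The first claim follows from $\norm{e^{\pm L/4}X_n(z)}_2\leq1$. Let $k+l=n$. Let $\zeta\in\CE_k$ have height $\leq-w$, and let $\Phi\in\CE_l$ have height $\geq0$. We claim that
\begin{align}\label{coefficient}
\langle\zeta\otimes\Phi,R_{k,l}X_n(z)\rangle=\langle e^{L/4}\zeta,(\mathfrak{h}\otimes\overline{\mathfrak{h}})(z)\,e^{L/4}\widetilde\Phi\rangle.
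\end{align}
It suffices to take $z=W(\alpha)\otimes\overline{W(\beta)}$. By Eq.~\eqref{wick} and Lemma~\ref{hankel}, $\mathfrak{h}(W(\alpha))$ is the sum of all the operators $\rk{\alpha_{(1)}}{S\alpha_{(2)}}$. So both sides vanish unless $\alpha$ and $\beta$ have length $n$. In that case, since $\Delta^{1/4}S=J\Delta^{1/4}$ on such tensors, and likewise for $K$, both sides equal
\begin{align*}
\sum\big\langle\zeta,\rk{\Delta_K^{1/4}\alpha_{(1)}}{\Delta^{1/4}\beta_{(1)}}\big\rangle\big\langle\Phi,\rk{\Delta_K^{1/4}\alpha_{(2)}}{\Delta^{1/4}\beta_{(2)}}\big\rangle.
\end{align*}

By complete boundedness, Eq.~\eqref{coefficient} is at most $Ce^{-w/4}\norm{\zeta}_2\norm{\Phi}_2$ in modulus. The conditions on $\zeta$ and $\Phi$ are invariant under $e^{itL}$, and $f$ has an integrable Fourier transform. So the same bound holds with $X$ in place of $X_n(z)$. As $X$ has height $\geq-w$, a vector $\Phi$ of height $<0$ gives $\langle\zeta\otimes\Phi,R_{k,l}X\rangle=0$. Hence $p_w(X)\leq Ce^{-w/4}$. For $\widetilde X$, replace $z$ by $z^*$.
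\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{ballot}
There is $C$ such that, for all sufficiently large $w\in\N$ and all $r\geq1$ with $r\abs{q}^w\leq1$,
\begin{align*}
\abs{\omega(Y)}\leq C(w^3/r)^{1/4}\big(\norm{Y}_2+r\,p_w(Y)\big),\qquad Y\in\CE_r.
\end{align*}
\end{Lemma}

\begin{proof}
Assume $\norm{Y}_2+r\,p_w(Y)\leq1$. We build about $r/w^3$ almost orthogonal vectors, on each of which $\omega$ is comparable to $\abs{\omega(Y)}^2$.

For $a\in\CE_k$ and $b\in\CE_l$, put $a\cdot b=m(a\otimes b)m^*\in\CE_{k+l}$. Then $\norm{a\cdot b}_2\leq C\norm{a}_2\norm{b}_2$ and $\omega(a\cdot b)=\omega(R_{k,l}(a\otimes b))$. Let $b=u\otimes b'$ with $u\in\CE_v$. Using Lemma~\ref{cut} to replace $R$ by $1\otimes R_{v,v}\otimes1$, we get
\begin{align}\label{localproduct}
\big\vert\omega(\widetilde b\cdot(u\otimes b''))-\overline{\omega(b')}\,\omega(b'')\,\omega(\widetilde u\cdot u)\big\vert\leq C\abs{q}^v\norm{u}_2^2\norm{b'}_2\norm{b''}_2
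\end{align}
for all homogeneous $b',b''$, where $C$ depends only on $q$.

\emph{Step 1: a rising segment.} By Lemma~\ref{cut}, there is $c_0>0$ with $R_{j,j}\geq c_0$ on $\CK^j\otimes\CK^j$ for all $j$. So $\omega(\Psi_j\cdot\Psi_j)=\Tr(R_{j,j}(T^*T)^{\otimes2j})\geq c_0$. Fix $j_0$ with $4C\abs{q}^{j_0}\leq c_0/4$, where $C$ is as in Eq.~\eqref{localproduct}. Then fix $s_0$ such that $u_0=1_{[-s_0,s_0]}(L)\Psi_{j_0}$ satisfies $\abs{\omega(\widetilde u_0\cdot u_0)}\geq c_0/2$.

By Lemma~\ref{walk}, $\nu^{*w^3}((2w,\infty))\geq\frac14$ for large $w$. Hence a multiple $u_1$ of $1_{(2w,\infty)}(L)\Psi_{w^3}$ has $\omega(u_1)=1$ and $\norm{u_1}_2\leq2$. Put $v=j_0+w^3$ and $u=u_0\otimes u_1\in\CE_v$. For $w\geq s_0$, the vector $u$ has height $>w$. Also $\norm{u}_2\leq C$, and $\abs{\omega(\widetilde u\cdot u)}\geq c_0/4$ by Eq.~\eqref{localproduct}.

\emph{Step 2: the vectors.} For $0\leq k\leq r$, put
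\begin{align*}
Y_k=(\id\otimes\omega_{r-k})Y\in\CE_k,\qquad B_k=u\otimes Y_k,\qquad V_k=\widetilde B_k\cdot B_{r-k}\in\CE_{r+2v}.
\end{align*}
All these vectors have norm at most $C$, and $p_w(Y_k)\leq C/r$ by Eq.~\eqref{slice}. By Eq.~\eqref{localproduct},
\begin{align}\label{value}
\big\vert\omega(V_k)-\abs{\omega(Y)}^2\omega(\widetilde u\cdot u)\big\vert\leq C/r.
\end{align}
Next, let $2v\leq j\leq l\leq r$, let $\zeta\in\CE_j$ have height $\leq0$, and let $\Phi\in\CE_{v+l-j}$. Then
\begin{align}\label{positive}
\abs{\langle\zeta\otimes\Phi,R_{j,v+l-j}B_l\rangle}\leq Cr^{-1}\norm{\zeta}_2\norm{\Phi}_2.
\end{align}
To see this, replace $R_{j,v+l-j}$ by $1\otimes R_{j-v,v+l-j}$, with an error $C\abs{q}^v\leq C/r$. The functional $\zeta'\mapsto\langle\zeta,u\otimes\zeta'\rangle$ on $\CE_{j-v}$ has norm at most $C\norm{\zeta}_2$ and vanishes on vectors of height $>-w$. So it is represented by a vector of height $\leq-w$. Since $j-v\leq l-w$, the bound on $p_w(Y_l)$ gives Eq.~\eqref{positive}.

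\emph{Step 3: almost orthogonality.} Let $j=k'-k\geq2v$. Cut the words into three blocks, of lengths $i=v+k$, $j$ and $i'=v+r-k'$. We have
\begin{align*}
\langle V_{k'},V_k\rangle=\langle\widetilde B_{k'}\otimes B_{r-k'},\,G(\widetilde B_k\otimes B_{r-k})G^*\rangle,\qquad G=m_{i+j,i'}^*m_{i,j+i'}.
\end{align*}
By Lemma~\ref{cut}, $G$ is within $C\abs{q}^j$ of $(m_{i,j}\otimes1)(1\otimes m_{j,i'}^*)$. So, up to an error $C/r$, the inner product equals
\begin{align*}
\langle R_{i,j}\widetilde B_{k'}\otimes B_{r-k'},\,\widetilde B_k\otimes R_{j,i'}B_{r-k}\rangle_{\CE_i\otimes\CE_j\otimes\CE_{i'}}=\langle\eta',\eta\rangle_{\CE_j},
\end{align*}
where $\eta=(\id\otimes\langle B_{r-k'},\cdot\rangle)R_{j,i'}B_{r-k}$ and $\eta'=(\langle\widetilde B_k,\cdot\rangle\otimes\id)R_{i,j}\widetilde B_{k'}$. Both vectors have norm at most $C$. By Eq.~\eqref{positive}, the part of $\eta$ of height $\leq0$ has norm at most $C/r$. By reflection, so does the part of $\eta'$ of height $\geq0$. Hence $\abs{\langle V_{k'},V_k\rangle}\leq C/r$.

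Finally, let $k$ run over the multiples of $2v$ in $[0,r]$. Their number $d$ satisfies $r/2v\leq d\leq r+1$. Thus $\norm{\sum_kV_k}_2^2\leq Cd+Cd^2/r\leq Cd$. Since $\norm{\omega_{r+2v}}=1$, summing Eq.~\eqref{value} gives $\abs{\omega(Y)}^2\leq Cd^{-1/2}+C/r\leq C(w^3/r)^{1/2}$.
\end{proof}

\begin{Theorem}\label{splitthm}
Suppose that $\mu(K)\leq1$ and that $K$ is not the line spanned by a fixed vector. Then $N\subseteq M$ is split and $N'\cap M\cong N^{op}\overline\otimes M$.
\end{Theorem}

\begin{proof}
It remains to verify Eq.~\eqref{target} when $\mu(K)=1$. Let $n$ be large, and put $w=\lceil\log^2n\rceil$, $r=\lfloor n/3\rfloor$ and $\delta=e^{-w/8}+\abs{q}^w$. Note that $\delta$ decays faster than any power of $n$. Let $\beta=C(w^3/r)^{1/4}\leq1$ be the coefficient in Lemma~\ref{ballot}. Let $\norm{z}\leq1$, take $X$ as in Lemma~\ref{barrier}, and put
\begin{align*}
X'=(\id\otimes\omega_{n-2r}\otimes\id)X\in\CE_r\otimes\CE_r.
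\end{align*}
Insert $\Psi_{n-2r}$ between the two legs of a unit vector of $\CE_r\otimes\CE_r$. By Lemma~\ref{walk}, the part of the result with total height in $[-w,w]$ has squared norm at most $Cwn^{-1/2}$. Since $X$ has height in $[-w,w]$, it follows that $\norm{X'}_2\leq Cw^{1/2}n^{-1/4}\norm{X}_2$.

For $g\in\CE_r^*$ of norm $1$, Eq.~\eqref{slice} and Lemma~\ref{barrier} give $p_w((\id\otimes g)X')\leq C\delta$. Apply Lemma~\ref{ballot} to $(\id\otimes g)X'$ and take the supremum over $g$. We find that $Y=(\omega_r\otimes\id)X'$ satisfies $\norm{Y}_2\leq\beta(\norm{X'}_2+Cr\delta)$. Moreover $\widetilde Y=(\id\otimes\omega_{n-r})\widetilde X$, so $p_w(\widetilde Y)\leq C\delta$. A second application of Lemma~\ref{ballot} yields
\begin{align*}
\abs{\omega(X)}=\abs{\omega(\widetilde Y)}\leq\beta^2\norm{X'}_2+Cr\delta.
\end{align*}
Together with $\norm{X-X_n(z)}_2\leq2\delta$, this gives
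\begin{align*}
\abs{\omega(X_n(z))}\leq Cn^{-3/4}(\log n)^4\norm{X_n(z)}_2+Cn\delta.
\end{align*}
So Prop.~\ref{criterion} applies.
\end{proof}

\section{The relative commutant of $M_K$}\label{commutants}

Until Thm.~\ref{irreducible}, we assume that $\mu(K)>1$ and $\dim K<\infty$. Since $T$ is a contraction, $\dim K\geq2$. We keep the notation $\CE_n$, $\omega$, $L$ and $\widetilde X$ of \S\ref{splitsection}, and put
\begin{align*}
\norm{X}_\pm=\norm{e^{\pm L/4}X}_2=\norm{\Delta_K^{\pm1/4}X\Delta^{\pm1/4}}_2.
\end{align*}
We construct operators $Z_b\in N\vee M'$ which are asymptotically of rank one. They will provide a common eigenvector of $N'\cap M$ inside $\CF_q(\CK)$.

Let $\iota:\CK\to\CH$ be the inclusion. For large $\rho$, put
\begin{align*}
Q=1_{[1/\rho,\rho]}(\Delta),\qquad V=Q\iota(\iota^*Q\iota)^{-1},\qquad\mu_0=\norm{QT}_2^2.
\end{align*}
Then $JQ=QJ$, $V^*\iota=1$, and $V\to\iota$ as $\rho\to\infty$. Fix $\rho$ so large that $\norm{V}\leq\frac54$ and $\mu_0>1$. Let $\tau=\Tr\Delta_K=\Tr\Delta_K^{-1}\geq2$, the traces being taken on $\CK$. We use the following elements of $\CE_1$, which we call \emph{letters}:
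\begin{align*}
E_+=\tau^{-1}\Delta_K^{-3/4}V^*\Delta^{-1/4},\qquad E_-=\widetilde E_+,\qquad F_{s,t}=\mu_0^{-1}\Delta_K^{is}T^*Q\Delta^{it}\quad(s,t\in\R).
\end{align*}
We have $E_\pm T=\tau^{-1}\Delta_K^{\mp1}$ and $\norm{E_-}_-=\norm{E_+}_+\leq\tau^{-1/2}\norm{V}<\frac9{10}$. Consequently, there are $\kappa_1<1$ and $\Lambda\geq1$ such that every letter $X$ satisfies
\begin{align}\label{letters}
X=XQ,\qquad\norm{XT}_1\leq1,\qquad\norm{XT}\leq\kappa_1,\qquad\norm{X}_\pm\leq\Lambda.
\end{align}

For $b\in\N$, let $g_b(x)=\max(0,1-b^{-2/3}\abs{x})$. This is the Fourier transform of a probability measure $\lambda_b$. Define the \emph{block}
\begin{align}\label{block}
B=g_b(\log\Delta_K)\,F_{0,0}^{\otimes b}\,g_b(\log\Delta)=\iint F_{s,t}^{\otimes b}\,d\lambda_b(s)\,d\lambda_b(t)\in\CE_b.
\end{align}
The second expression gives $\norm{BT}_1\leq1$. The first gives $\norm{B}_\pm\leq e^{b^{2/3}/2}\mu_0^{-b/2}$, which is at most $\mu_0^{-b/3}$ for large $b$.

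Further, $\omega(B)\to1$ as $b\to\infty$. Indeed, $(s,t)\mapsto\omega(F_{s,t})$ is the characteristic function of a bounded random vector $(x,y)$ in $\R^2$. This vector is symmetric, because $T^*Q$ is fixed by the reflection. For independent copies $(x_i,y_i)$, we have
\begin{align*}
\omega(B)=\mathbb{E}\big[g_b(x_1+\cdots+x_b)\,g_b(y_1+\cdots+y_b)\big],
\end{align*}
and this tends to $1$ by Chebyshev's inequality.

Put $\kappa_0=\max(\frac9{10},\mu_0^{-1/3})$, and fix $h\in\N$ such that $\kappa:=\kappa_0(\Lambda/\kappa_0)^{1/h}<1$. For large $b$, define
\begin{align*}
X_b=\omega(B)^{-h^2}\,E_-^{\otimes hb}\otimes B^{\otimes h^2}\otimes E_+^{\otimes hb}\in\CE_n,\qquad n=(2h+h^2)b.
\end{align*}
Then $\omega(X_b)=1$, and we may assume that $\omega(B)^{-h^2}\leq2$. From now on, constants may depend on $\rho$ and $h$, but not on $b$.

\begin{Lemma}\label{pieces}
For each $0\leq l\leq n$, $X_b$ is an integral, against a positive measure of mass at most $2$, of tensors $X'\otimes X''\in\CE_l\otimes\CE_{n-l}$ with
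\begin{align*}
\norm{X'}_-\leq C\kappa^l,\qquad\norm{X''}_+\leq C\kappa^{n-l},\qquad\norm{X'T}_1\leq C,\qquad\norm{X''T}_1\leq C.
\end{align*}
Each $X'$ begins with $\min(l,hb)$ letters $E_-$, and the third bound persists if some of these are removed.
\end{Lemma}

\begin{proof}
If the cut after the $l$-th position passes through a block, expand that block by Eq.~\eqref{block}. Then $X'$ and $X''$ are tensor products of at most $h^2+2$ factors, each being a block or a tensor power of a letter. So the trace norm bounds follow from Lemma~\ref{cut}.

Let $l_0$ be the number of positions of $X'$ which come from the expanded block or carry $E_+$. If $l\leq hb$, then $l_0=0$. If $hb<l\leq(h+h^2)b$, then $l_0\leq b$. Otherwise $l_0\leq hb$. In all cases $l_0\leq l/h$, so $\norm{X'}_-\leq C\kappa_0^{l-l_0}\Lambda^{l_0}\leq C\kappa^l$. The estimate for $X''$ is symmetric.
\end{proof}

By Eq.~\eqref{wick}, $W$ extends continuously to the Hilbert tensor power $(Q\CH)^{\otimes n}$. Write $X_b$ as a finite sum $\sum_i\rk{\alpha_i}{\beta_i}$ with $\alpha_i\in\CK^n$ and $\beta_i\in(Q\CH)^{\otimes n}$, and put
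\begin{align*}
Z_b=\sum_iW(\Delta_K^{-1/4}\alpha_i)\,JW(\Delta^{-1/4}\beta_i)J\in N\vee M'.
\end{align*}
For $X=XQ^{\otimes l}\in\CE_l$, let $D(X)=\Delta_K^{-1/4}X\Delta^{1/4}$, regarded as a finite rank operator on $\CF_q(\CH)$. Its trace is $\omega(X)$. Put $\psi_b=\Tr(\,\cdot\,D(X_b))$. For $x,y,v\in M$ and $y'\in M'$, we have $\langle\Omega,yxJvJy'\Omega\rangle=\langle\Delta^{1/2}v\Omega,yy'x\Omega\rangle$. Therefore,
\begin{align}\label{trace}
\langle y^*\Omega,Z_by'\Omega\rangle=\psi_b(yy'),\qquad y\in M,\ y'\in M'.
\end{align}

\begin{Lemma}\label{left}
As $b\to\infty$, $Z_b\Omega$ converges in norm to a vector $\Theta_\rho$. As $\rho\to\infty$, $\Theta_\rho$ converges in norm to a nonzero vector $\Theta\in\CF_q(\CK)$ with $\Delta_K\Theta=\Theta$.
\end{Lemma}

\begin{proof}
Define $\operatorname{vec}:\CE_l\to\CH^{2l}$ by $\operatorname{vec}(\rk{\alpha}{\beta})=\alpha\otimes J\beta$. Its norm is bounded in terms of $q$. For $\alpha,\beta$ of length $n$, Eq.~\eqref{wick} gives
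\begin{align*}
W(\alpha)J\beta=\sum_{l=0}^n\sum\langle\beta_{(2)},\Delta^{1/2}\alpha_{(2)}\rangle\,\alpha_{(1)}\otimes J\beta_{(1)},
\end{align*}
where $\alpha_{(1)},\beta_{(1)}$ have length $l$. Hence $Z_b\Omega=\sum_l\Theta_{b,l}$, with
\begin{align*}
\Theta_{b,l}=\operatorname{vec}\big(e^{-L/4}(\id\otimes\omega_{n-l})(R_{l,n-l}X_b)\big)\in\CH^{2l}.
\end{align*}
The contribution of a tensor $X'\otimes X''$ from Lemma~\ref{pieces} is
\begin{align*}
\operatorname{vec}\big(\Delta_K^{-1/4}G\Delta_K^{1/4}\,e^{-L/4}X'\big),\qquad G=(\id\otimes\Tr)\big(R_{l,n-l}(1\otimes X''T)\big)\in\mathbf{B}(\CK^l).
\end{align*}
As $R_{l,n-l}$ commutes with $\Delta_K\otimes\Delta_K$, Lemma~\ref{weights} gives $\norm{\Delta_K^{-1/4}G\Delta_K^{1/4}}\leq C\norm{X''T}_1$. Thus $\norm{\Theta_{b,l}}\leq C\kappa^l$, and it suffices to find the limit for each fixed $l$.

Let $\varrho=E_-T=\tau^{-1}\Delta_K\in\mathbf{B}(\CK)$, and put $G_{l,s}=(\id\otimes\Tr)(R_{l,s}(1\otimes\varrho^{\otimes s}))$. These operators commute with $\Delta_K$, do not depend on $\rho$, and are bounded in terms of $q$. By Lemma~\ref{cut}, they converge to some $G_l$ as $s\to\infty$, and $G_0=1$. For $hb\geq l$, we have $X_b=E_-^{\otimes l}\otimes X''$, where $X''T=\varrho^{\otimes(hb-l)}\otimes\varrho'$ with $\Tr\varrho'=1$ and $\norm{X''T}_1\leq C$. By Lemma~\ref{cut} again, the corresponding $G$ is within $C\abs{q}^{hb-l}$ of $G_{l,hb-l}$. Since $e^{-L/4}E_-=\tau^{-1}J_K\Delta_K^{-1/2}V^*J$, we conclude that $Z_b\Omega$ converges to
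\begin{align*}
\Theta_\rho=\sum_{l\geq0}\operatorname{vec}\big(G_l(e^{-L/4}E_-)^{\otimes l}\big)=\sum_{l\geq0}\tau^{-l}\sum_iG_lJ_K\Delta_K^{-1/2}e_{l,i}\otimes V^{\otimes l}e_{l,i},
\end{align*}
where $(e_{l,i})_i$ is any orthonormal basis of $\CK^l$.

The $l$-th term has norm at most $C(\frac9{10})^l$, with $C$ depending only on $q$. So $\Theta_\rho$ converges to the vector $\Theta\in\CF_q(\CK)$ obtained by replacing $V$ with $\iota$, and $\langle\Omega,\Theta\rangle=1$. Applying $\Delta_K^{it}$ to $\Theta$ only replaces the basis $(e_{l,i})$ by $(\Delta_K^{it}e_{l,i})$. Hence $\Theta$ is fixed.
\end{proof}

Let $\CH_0\subseteq\CH_\C$ be the union of the spectral subspaces of $\Delta$ in $\CH$ for compact subsets of $(0,\infty)$. Let $M_0$ be the $*$-algebra spanned by the Wick words of simple tensors over $\CH_0$. Then $M_0\Omega$ is dense in $\CF_q(\CH)$.

\begin{Lemma}\label{right}
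For each $y\in M_0$, the vectors $Z_b^*y^*\Omega$ are bounded uniformly in $b$.
\end{Lemma}

\begin{proof}
By Eq.~\eqref{trace}, it is enough to show that
\begin{align}\label{decay}
\abs{\psi_b(yJW(\gamma)J)}\leq C\kappa^{r/2}\norm{\gamma}
\end{align}
for algebraic tensors $\gamma$ of length $r$ over $\CH_0$, with $C$ independent of $b,r,\gamma$. By Eq.~\eqref{wick}, we may replace $y$ by $c(\alpha)c(\beta)^*$, where $\alpha,\beta$ are simple tensors over $\CH_0$. Let $\ell$ be their total length, and assume $hb\geq\ell$.

Again by Eq.~\eqref{wick}, the restriction of $JW(\gamma)J$ to $\CK^n$ is
\begin{align*}
\sum_{j+l=n,\ l\leq r}m_{j,r-l}(1\otimes\Gamma_l\Delta_K^{1/2})m_{j,l}^*,\qquad\Gamma_l=\sum\rk{J\gamma_{(1)}}{\gamma_{(2)}}\,JJ_K:\CK^l\to\CH^{r-l}.
\end{align*}
Here we used that $\Delta^{1/2}=JJ_K\Delta_K^{1/2}$ on $\CK^l$. Note that $\norm{\Gamma_l}_2\leq C\norm{\gamma}$. Only the terms with $\abs{2l-r}\leq\ell$ contribute to the trace.

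For $\xi\in\CH$, we have $c(\xi)m=m(c(\xi)\otimes1)$ and $c(\xi)^*m=m(c(\xi)^*\otimes1+q^j1\otimes c(\xi)^*)$ on $\CH^j\otimes\CH^{r-l}$. Hence $ym_{j,r-l}$ is a sum of at most $2^\ell$ terms
\begin{align*}
q^s\,m_{j',l'}\big(c(\alpha)c(\beta_1)^*\otimes c(\beta_2)^*\big),
\end{align*}
where $s\geq0$ and $\beta_1,\beta_2$ are complementary subwords of $\beta$. In a contributing term, $j'+l'=n$, $\abs{j-j'}\leq\ell$ and $l'\geq r/2-2\ell$.

Apply Lemma~\ref{pieces} at the cut $j'$. By cyclicity of the trace, we have to bound a bounded number of integrals of expressions
\begin{align*}
\Tr_{\CK^j\otimes\CK^l}\Big(m_{j,l}^*m_{j',l'}\big(D(X')c(\alpha)c(\beta_1)^*\otimes D(X'')c(\beta_2)^*\Gamma_l\Delta_K^{1/2}\big)\Big).
\end{align*}
Conjugate the operator by $\Delta_K^{1/4}\otimes\Delta_K^{1/2}$. By Lemma~\ref{weights}, the factor $m_{j,l}^*m_{j',l'}$ remains uniformly bounded. The second leg of the other factor becomes $(e^{L/4}X'')c(\beta_2)^*\Gamma_l$. Its trace norm is at most $C\norm{X''}_+\norm{\Gamma_l}_2\leq C\kappa^{l'}\norm{\gamma}$. For the first leg, write $X'=E_-^{\otimes a}\otimes X'''$, where $a$ is the length of $\alpha$. This leg becomes
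\begin{align*}
X'c(\Delta^{1/4}\alpha)c(\Delta^{-1/4}\beta_1)^*T=c(E_-^{\otimes a}\Delta^{1/4}\alpha)\,X'''T\,c(T^*\Delta^{-1/4}\beta_1)^*,
\end{align*}
whose trace norm is at most $C$ by Lemma~\ref{pieces}. This proves Eq.~\eqref{decay}.
\end{proof}

\begin{Lemma}\label{factorization}
For $y\in M_0$ and $y'\in JM_0J$, we have $\psi_b(yy')-\psi_b(y)\psi_b(y')\to0$ as $b\to\infty$.
\end{Lemma}

\begin{proof}
Expanding all blocks, $D(X_b)$ is an integral, of mass at most $2$, of operators $D_1\otimes\cdots\otimes D_n$. Each $D_j$ equals $D(X)$ for a letter $X$. Note that $D(X)D(X')=\Delta_K^{-1/4}(XT)X'\Delta^{1/4}$. So Eq.~\eqref{letters} gives
\begin{align}\label{chains}
\abs{\Tr D_j}\leq1,\qquad\norm{D_{j_1}\cdots D_{j_s}}\leq C\kappa_1^s.
\end{align}

By bilinearity, we may replace $y$ by a product of operators $c(\xi),c(\xi)^*$, and $y'$ by a product of operators $Jc(\xi)J,Jc(\xi)^*J$, with $\ell$ factors in total. The operator $c(\xi)^*$ is the sum over $i\geq0$ of $q^i$ times the map which deletes the $(i+1)$-th entry of a word and pairs it with $\xi$. Its conjugate by $J$ acts similarly from the right. Thus $y=\sum_{\mathbf i}q^{\abs{\mathbf i}}y_{\mathbf i}$ and $y'=\sum_{\mathbf j}q^{\abs{\mathbf j}}y'_{\mathbf j}$, where $\mathbf i,\mathbf j$ are multi-indices of fixed lengths and $y_{\mathbf i},y'_{\mathbf j}$ are composites of single insertions and deletions.

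Up to a bounded scalar, $y_{\mathbf i}y'_{\mathbf j}$ deletes at most $\ell$ entries, inserts at most $\ell$ fixed vectors, and moves the other entries by an order preserving map of positions. If it changes the length, then $\psi_b(y_{\mathbf i}y'_{\mathbf j})=0$. Suppose that it does not. An order preserving map has no cycles other than fixed points. So $\Tr(y_{\mathbf i}y'_{\mathbf j}(D_1\otimes\cdots\otimes D_n))$ is a bounded scalar, times the product of $\Tr D_j$ over the fixed positions, times at most $\ell$ factors $\langle\xi,D_{j_1}\cdots D_{j_s}\eta\rangle$. Each position which is not fixed occurs exactly once in the latter factors. By Eq.~\eqref{chains},
\begin{align}\label{moved}
\abs{\psi_b(y_{\mathbf i}y'_{\mathbf j})}\leq C\kappa_1^{\,t},
\end{align}
where $t$ is the number of positions which are not fixed, and $C$ is independent of $\mathbf i,\mathbf j,b$. In the same way, $\psi_b(y_{\mathbf i})$ and $\psi_b(y'_{\mathbf j})$ are uniformly bounded.

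By dominated convergence, it suffices to treat fixed $\mathbf i,\mathbf j$. For large $b$, the insertions and deletions of $y_{\mathbf i}$ take place within $E_-^{\otimes hb}$, and those of $y'_{\mathbf j}$ within $E_+^{\otimes hb}$. If both operators preserve length, then $\psi_b(y_{\mathbf i}y'_{\mathbf j})=\psi_b(y_{\mathbf i})\psi_b(y'_{\mathbf j})$, because $\omega(E_\pm)=\omega(X_b)=1$. Otherwise $\psi_b(y_{\mathbf i})\psi_b(y'_{\mathbf j})=0$. In that case $y_{\mathbf i}y'_{\mathbf j}$ either changes the length or moves all but a bounded number of positions. So $\psi_b(y_{\mathbf i}y'_{\mathbf j})\to0$ by Eq.~\eqref{moved}.
\end{proof}

\begin{Theorem}\label{irreducible}
Let $K\subseteq\CH_\R$ be a closed real subspace with $\mu(K)>1$. Then $N'\cap M=\C1$.
\end{Theorem}

\begin{proof}
Shrinking $K$ enlarges the relative commutant. So by Lemma~\ref{finite}, we may assume that $\dim K<\infty$. Let $y\in M_0$ and put
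\begin{align*}
\eta_b=Z_b^*y^*\Omega-\overline{\psi_b(y)}\,Z_b^*\Omega.
\end{align*}
By Eq.~\eqref{trace} and Lemma~\ref{left}, $\psi_b(y)\to\langle y^*\Omega,\Theta_\rho\rangle$. So $(\eta_b)$ is bounded by Lemma~\ref{right}, and it tends weakly to $0$ by Lemma~\ref{factorization}.

Let $a\in N'\cap M$. Since $a$ commutes with $Z_b$,
\begin{align*}
0=\lim_b\langle\eta_b,a\Omega\rangle=\langle y^*\Omega,a\Theta_\rho\rangle-\langle y^*\Omega,\Theta_\rho\rangle\langle\Omega,a\Theta_\rho\rangle.
\end{align*}
As $y$ is arbitrary, $a\Theta_\rho=\langle\Omega,a\Theta_\rho\rangle\Theta_\rho$. Letting $\rho\to\infty$, we see that $a_0=a-\langle\Omega,a\Theta\rangle1$ annihilates $\Theta$.

The vector $\Theta$ lies in the domain of $S_K$. Choose $x_k\in N$ with $x_k\Omega\to\Theta$ and $x_k^*\Omega\to S_K\Theta\neq0$. For $x'\in N'$ and $y'\in M'$,
\begin{align*}
\langle x'S_K\Theta,a_0y'\Omega\rangle=\lim_k\langle x_k^*x'\Omega,a_0y'\Omega\rangle=\lim_k\langle x'\Omega,y'a_0x_k\Omega\rangle=0.
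\end{align*}
Hence $ea_0=0$, where $e\in N$ is the nonzero projection onto $\overline{N'S_K\Theta}$. By Thm.~\ref{known} applied to $(K,\Delta_K^{-it})$, the algebra $N$ is a factor. As $a_0\in N'$, it follows that $a_0=0$.
\end{proof}

Combining the two sections gives our main result.

\begin{Theorem}\label{main}
Let $-1<q<1$, let $\dim\CH_\R\geq2$, and let $K$ be any nonzero closed real subspace of $\CH_\R$. The following are equivalent.
\begin{enumerate}
\item $\mu(K)\leq1$, and $K$ is not the line spanned by a vector fixed by $(U_t)$.
\item $M_K\subseteq M_q$ is a split inclusion.
\item $M_K\subseteq M_q$ is a quasi-split inclusion.
\item $M_K'\cap M_q$ is not abelian.
\end{enumerate}
Moreover,
\begin{align*}
M_K'\cap M_q\ \begin{cases}\cong M_K^{op}\overline\otimes M_q,&\text{if these conditions hold},\\ =M_K,&\text{if $K$ is spanned by a fixed vector},\\ =\C1,&\text{if }\mu(K)>1.\end{cases}
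\end{align*}
\end{Theorem}

\begin{proof}
The three descriptions of the relative commutant, with $(1)$ as the hypothesis in the first, are Thm.~\ref{splitthm}, Thm.~\ref{known} and Thm.~\ref{irreducible}. The last two give $(4)\Rightarrow(1)$, and Thm.~\ref{splitthm} gives $(1)\Rightarrow(2)$.

For $(2)\Rightarrow(3)$, an intermediate type $\rm{I}$ factor decomposes $\CF_q(\CH)$ as a tensor product, with $N$ acting on one leg and $M'$ on the other.

Assume $(3)$. The factor $M$ is not of type $\rm{I}$, so $N\overline\otimes\overline M$ has no type $\rm{I}$ summand. The same is then true of its normal image $N\vee M'$, and of the commutant $N'\cap M$ of that image. This proves $(4)$.
\end{proof}

\begin{Corollary}\label{generators}
Let $(\xi_i)$ be a finite or infinite family of at least two vectors of $\CH_\R$, orthonormal for $\langle\cdot,\cdot\rangle_U$. The $\rm{II}_1$ factor generated by the $W(\xi_i)$ is split in $M_q$ if
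\begin{align*}
\sum_i\Big\langle\xi_i,\frac{2A^{1/2}}{1+A}\xi_i\Big\rangle_{\CH_\C}\leq1,
\end{align*}
and is irreducible in $M_q$ otherwise.
\end{Corollary}

\begin{proof}
Let $K$ be the closed real span of the family. The inner product of $\CH$ is real on $K$. So $\Delta_K=1$, and $M_K$ is a $q$-Gaussian $\rm{II}_1$ factor. The displayed sum equals $\sum_i\norm{\Delta^{1/4}\xi_i}_U^2=\mu(K)$.
\end{proof}

\begin{Remark}
\noindent
\begin{enumerate}
\item For a unit vector $\xi\in\CH_\R$, we have $\mu(\R\xi)=\langle\xi,\frac{2A^{1/2}}{1+A}\xi\rangle_{\CH_\C}\leq1$, with equality exactly when $\xi$ is fixed. So the one dimensional case of Thm.~\ref{main} recovers the characterization of quasi-split inclusions in \cite{BM22}.
\item Suppose that the $\xi_i$ in Cor.~\ref{generators} lie in mutually orthogonal invariant planes, on which $A$ has eigenvalues $\lambda_i^{\pm1}$. The condition becomes $\sum_i2\sqrt{\lambda_i}/(1+\lambda_i)\leq1$. For two generators with $\lambda_1=\lambda_2=\lambda>1$, this reads $\lambda\geq7+4\sqrt3$, whereas $\norm{T}_1<1$ requires $\lambda>31+8\sqrt{15}$. For $1<\lambda<7+4\sqrt3$, each of the two generators has a type $\rm{III}$ relative commutant, and these two algebras intersect in the scalars.
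\item In \cite{BM22}, the quasi-split property is also shown to be equivalent to $\bigoplus_nT^{\otimes n}$ being Hilbert-Schmidt. In general, the squared Hilbert-Schmidt norm of that operator is $\sum_n\mu(K)^n$. So for $\dim K\geq2$, this equivalence fails exactly when $\mu(K)=1$.
\end{enumerate}
\end{Remark}

\end{document}
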